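\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[A short classification of BJ isomorphisms]{A short proof of the
classification of Birkhoff-James isomorphisms on finite-dimensional
$C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuzma and Stefanovi\'c described the bijections that preserve Birkhoff-James
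orthogonality in both directions on a finite-dimensional complex $C^*$-algebra
without abelian summand. We give a short proof of their theorem, based on the
Bhatia-\v Semrl criterion and Wigner's theorem. It treats all block sizes
alike, and it shows that the real-linear isometry in the description can be
taken to be linear or conjugate-linear.
\end{abstract}

\maketitle

\section{Introduction}

In an inner product space, $x$ is perpendicular to $y$ exactly when adding a
multiple of $y$ cannot shorten $x$. This condition makes sense in every normed
space. One says that $x$ is \emph{Birkhoff-James} (BJ) \emph{orthogonal} to $y$,
and writes $x\perp y$, if
$$\|x+\lambda y\|\ge\|x\|\qquad\text{for all scalars }\lambda .$$
The relation is homogeneous in both arguments but usually not symmetric. A
\emph{BJ isomorphism} is a bijection $\Phi$, not assumed linear or continuous,
such that $x\perp y\Longleftrightarrow\Phi(x)\perp\Phi(y)$.

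Linear maps that preserve BJ orthogonality are multiples of isometries, by
theorems of Koldobsky \cite{Kol} and Blanco and Turn\v sek \cite{BT}. Nonlinear
preservers were studied on smooth spaces by Ili\v sevi\'c and Turn\v sek
\cite{IT}, and on abelian $C^*$-algebras by Tanaka \cite{Tan}. Kuzma and Singla
\cite{KSi} proved that BJ orthogonality determines a finite-dimensional
$C^*$-algebra, and Kuzma and Stefanovi\'c \cite{KSt} then found the form of the
BJ isomorphisms. Our purpose is to give a simpler proof of this last result.

We write a finite-dimensional complex $C^*$-algebra as
$\A=\bigoplus_{k=1}^\ell M_{n_k}(\CC)$ and let it act on
$\CC^N=\bigoplus_k\CC^{n_k}$ with the Euclidean norm. It has \emph{no abelian
summand} if $n_k\ge2$ for all $k$. Its center is $Z(\A)=\bigoplus_k\CC I_{n_k}$.
For $A=\bigoplus_kA_k\in\A$ we have $\|A\|=\max_k\|A_k\|$, and
\begin{equation}\label{eq:M0}
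M_0(A):=\{z\in\CC^N;\ \|Az\|=\|A\|\,\|z\|\}
=\bigoplus_{k:\ \|A_k\|=\|A\|}M_0(A_k).
\end{equation}
The unit circle is denoted by $\TT$.

\begin{theorem}\label{thm:main}
Let $\A$ and $\B$ be complex $C^*$-algebras, with $\A$ finite-dimensional and
without abelian summand, and let $\Phi\colon\A\to\B$ be a BJ isomorphism. Then
$\A$ and $\B$ are $*$-isomorphic, and
$$\Phi(X)=\Psi\bigl(\gamma(X)P(X)X\bigr),\qquad X\in\A,$$
where $\Psi\colon\A\to\B$ is a linear or conjugate-linear surjective isometry,
$\gamma(X)\in\TT$, and $P(X)\in Z(\A)$ is positive-definite with
$M_0(P(X)X)=M_0(X)$.
\end{theorem}

This is \cite[Theorem~1.1]{KSt}, except that $\Psi$ is only asserted to be
real-linear there. For a single block we obtain \cite[Theorem~1.2]{KSt} in the
following form.

\begin{theorem}\label{thm:simple}
Every BJ isomorphism of $M_n(\CC)$, $n\ge2$, has the form
$X\mapsto c(X)UX^\dagger V$, where $c(X)\in\CC\setminus\{0\}$, the matrices $U,V$
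are unitary, and $X\mapsto X^\dagger$ is the identity, the transposition, the
entrywise conjugation or the adjoint.
\end{theorem}

The proof in \cite{KSt} recognizes rank-one matrices through a case analysis of
left-symmetric points in subspaces of $M_n(\CC)$. It then uses projective
geometry \cite{Fau} for $n\ge3$, and a separate argument for $n=2$ that depends
on Geh\'er's description of maps preserving the angle $\pi/4$ \cite{Geh2}. The
passage to several blocks relies on the main results of \cite{KSi}.

None of this is needed below. We do not try to recognize rank-one matrices, and
work instead with the hyperplanes they define, which $\Phi$ permutes for a
trivial reason. The main new observation is Lemma~\ref{lem:angle}: BJ
orthogonality detects whether the sum of two angles is at least $\pi/2$. The
triangle inequality then forces all angles to be preserved, and Wigner's theorem
applies to every block, including those of size two. One formula,
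\eqref{eq:phase}, compares the different blocks.

Several ingredients come from earlier work. Elements with a minimal outgoing
neighbourhood are the smooth elements of \cite{KSi,KSt}. Comparing such
neighbourhoods with intersections of others is the idea behind Tanaka's
geometric structure spaces \cite{Tan}. The argument with rows and columns in
Lemma~\ref{lem:product} is classical \cite{Wes,Hou}. It is also used in
\cite{KSt}, as are a version of Lemma~\ref{lem:zeros} and the test elements
$R-S$ of Section~\ref{sec:main}.

\section{Preliminaries}

In this section $\A=\bigoplus_kM_{n_k}(\CC)$ is any finite-dimensional
$C^*$-algebra. The \emph{outgoing neighbourhood} of $A$ is
$A^\perp=\{B\in\A;\ A\perp B\}$. We write $[x]=\CC x$ for a nonzero vector or
matrix $x$, and $\PP(\CC^n)$ for the set of lines $[x]$ in $\CC^n$. The
\emph{angle} between two lines is
$$d([x],[y])=\arccos|x^*y|\in[0,\tfrac\pi2],\qquad \|x\|=\|y\|=1 .$$
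It satisfies the triangle inequality (see Remark~\ref{rem:triangle}), and for
$n\ge2$ it takes every value in $[0,\frac\pi2]$. The letter $\kappa$ always
stands for either the identity or complex conjugation, applied entrywise to
scalars, vectors and matrices.

Besides textbook facts, we use two known theorems.

\begin{proposition}[Bhatia-\v Semrl {\cite[Theorem~1.1]{BS}}]\label{prop:BS}
Matrices $A,B\in M_N(\CC)$ satisfy $A\perp B$ if and only if $(Az)^*Bz=0$ for
some nonzero $z\in M_0(A)$.
\end{proposition}

\begin{proposition}[Wigner; see \cite{Bar,Geh1}]\label{prop:W}
Let $n\ge2$. If a bijection $\alpha$ of $\PP(\CC^n)$ preserves the angle between
every two lines, then $\alpha[x]=[U\kappa(x)]$ for some unitary matrix $U$ and
some $\kappa$.
\end{proposition}

Let $\R_k$ be the set of matrices $xy^*$, where $x,y$ are unit vectors in the
summand $\CC^{n_k}$, and let $\R(\A)=\bigcup_k\R_k\subseteq\A$. For
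$R=xy^*\in\R(\A)$ put
$$\langle A,R\rangle=\tr(R^*A)=x^*Ay .$$
We say that $R$ \emph{norms} $A$ if $|\langle A,R\rangle|=\|A\|$. Some member of
$\R_k$ norms $A$ if and only if $\|A_k\|=\|A\|$.

\begin{lemma}\label{lem:basic}
Let $A\in\A$ and $R\in\R(\A)$.
\begin{itemize}
\item[(i)] $R\perp A$ if and only if $\langle A,R\rangle=0$.
\item[(ii)] $R^\perp\subseteq A^\perp$ if and only if $R$ norms $A$.
\item[(iii)] Let $S\in\R(\A)$ lie in a different block from $R$, and let
$\langle A,R\rangle$ and $\langle A,S\rangle$ be nonzero. Then $(R-S)\perp A$ if
and only if $\langle A,R\rangle/\langle A,S\rangle>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $R=xy^*$. Since $M_0(R)=\CC y$, (i) follows from
Proposition~\ref{prop:BS}.

(ii) If $R$ norms $A$ and $B\in R^\perp$, then
$\|A+\lambda B\|\ge|\langle A+\lambda B,R\rangle|=\|A\|$ for all $\lambda$.
Conversely, $B=A-\langle A,R\rangle R$ lies in $R^\perp$, and $A\perp B$ gives
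$\|A\|\le\|A-B\|=|\langle A,R\rangle|\le\|A\|$.

(iii) If $S=uv^*$, then $M_0(R-S)$ consists of the vectors $z=sy+tv$, and
$((R-S)z)^*Az=|s|^2\langle A,R\rangle-|t|^2\langle A,S\rangle$. Apply
Proposition~\ref{prop:BS}.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $A,B\in M_n(\CC)$. If $x^*Ay=0$ implies $x^*By=0$ for all $x,y\in\CC^n$, then
$B\in\CC A$.
\end{lemma}

\begin{proof}
Every vector perpendicular to $Ay$ is perpendicular to $By$, so $By=s_yAy$ for a
scalar $s_y$. Likewise $x^*B=t_xx^*A$. Hence $s_y=t_x$ whenever $x^*Ay\ne0$. If
$Ay$ and $Ay'$ are nonzero, some $x$ is perpendicular to neither, and so
$s_y=t_x=s_{y'}$. Thus $s_y$ is constant outside $\ker A$, while $B$ vanishes on
$\ker A$.
\end{proof}

\section{Minimal outgoing neighbourhoods}\label{sec:min}

From now on $\Phi\colon\A\to\B$ is as in Theorem~\ref{thm:main}, and
$\A\ne\{0\}$. Clearly $\Phi(A^\perp)=\Phi(A)^\perp$. Also $\Phi(0)=0$, because $0$
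is the only element orthogonal to itself. We call the lines $[R]$, $R\in\R(\A)$,
the \emph{points} of $\A$.

\begin{lemma}\label{lem:points}
The algebra $\B$ is finite-dimensional. There is a bijection $\varphi$ from the
points of $\A$ onto the points of $\B$ such that, for all $A\in\A$ and all
$R\in\R(\A)$, $R'\in\R(\B)$ with $\varphi[R]=[R']$,
\begin{align}
\langle A,R\rangle=0&\iff\langle\Phi(A),R'\rangle=0,\label{eq:zero}\\
R\text{ norms }A&\iff R'\text{ norms }\Phi(A).\label{eq:norm}
\end{align}
\end{lemma}

\begin{proof}
Let $E$ run over the matrix units of $\A$. Then $\bigcap_EE^\perp=\{0\}$, so
$\bigcap_E\Phi(E)^\perp=\{0\}$. Each $\Phi(E)^\perp$ contains the kernel of a
linear functional, namely of any Hahn-Banach supporting functional at $\Phi(E)$.
Hence $\dim\B\le\dim\A$.

By Lemma~\ref{lem:basic}, the sets $R^\perp$ are hyperplanes, different points
give different hyperplanes, and every $A^\perp$ contains one of them. They are
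therefore exactly the minimal members of the family $\{A^\perp;\ A\in\A\}$. The
same holds in $\B$. As $\Phi$ maps minimal members onto minimal members, the
equation $\Phi(R^\perp)=(R')^\perp$ defines a bijection
$\varphi\colon[R]\mapsto[R']$. Now \eqref{eq:zero} and \eqref{eq:norm} are parts
(i) and (ii) of Lemma~\ref{lem:basic}.
\end{proof}

Write $\B=\bigoplus_kM_{m_k}(\CC)$. We may permute the blocks of $\B$, transpose a
block, or multiply a block on both sides by unitaries. Any composition $L$ of
these operations is a complex-linear surjective isometry. So $L\circ\Phi$ is again
a BJ isomorphism, its map on points is $L\circ\varphi$, and it suffices to prove
Theorem~\ref{thm:main} for it. We call the replacement of $\Phi$ by $L\circ\Phi$ a
\emph{normalization}.

Identify the point $[xy^*]$ with the pair $([x],[y])$. The points of a block
$M_n(\CC)$ then form the set $\PP(\CC^n)\times\PP(\CC^n)$.

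\begin{lemma}\label{lem:product}
The algebras $\A$ and $\B$ have the same number of blocks, and all $m_k\ge2$.
After a normalization, $\varphi$ maps the points of the $k$-th block of $\A$ onto
those of the $k$-th block of $\B$ by
$$\varphi(p,q)=(\alpha_kp,\beta_kq),$$
where $\alpha_k,\beta_k\colon\PP(\CC^{n_k})\to\PP(\CC^{m_k})$ are bijections.
\end{lemma}

\begin{proof}
Call distinct points $[R]=[xy^*]$ and $[S]=[uv^*]$ \emph{adjacent} if $[x]=[u]$ or
$[y]=[v]$. For $st\neq0$, the matrix $sR+tS$ has rank one if the points are
adjacent, and rank two otherwise. So they are adjacent if and only if there is a
third point $[T]$ with $T\in\CC R+\CC S$, that is, with
$R^\perp\cap S^\perp\subseteq T^\perp$. Hence $\varphi$ preserves adjacency in both
directions.

The connected components of the adjacency graph are the point sets of the
blocks. After a permutation, $\varphi$ therefore maps the $k$-th of them onto the
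$k$-th. This set has more than one point, so $m_k\ge2$.

Within a block, the maximal sets of pairwise adjacent points are the \emph{rows}
$\{p\}\times\PP$ and the \emph{columns} $\PP\times\{q\}$, because a point adjacent
to two points of a row (column) lies in that row (column). Two distinct such
sets are disjoint exactly when both are rows or both are columns. Thus $\varphi$
either maps rows onto rows and columns onto columns, or interchanges the two
families. Transposing the block of $\B$ reduces the second case to the first.
Since a point is the intersection of its row and its column, $\varphi$ has the
stated form.
\end{proof}

\section{BJ isomorphisms on a single block}

The next lemma holds in any finite-dimensional $C^*$-algebra, and we shall use
it in both $\A$ and $\B$.

\begin{lemma}\label{lem:angle}
Let $x,y,u,v$ be unit vectors belonging to one block of size at least two. The
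following are equivalent.
\begin{itemize}
\item[(i)] Some nonzero element $A$ is normed by $xy^*$ and satisfies
$\langle A,uv^*\rangle=0$.
\item[(ii)] $d([x],[u])+d([y],[v])\ge\frac\pi2$.
\end{itemize}
\end{lemma}

\begin{proof}
Denote the two angles by $a$ and $b$. After multiplying $u$ and $v$ by unimodular
numbers, we have
$$u=(\cos a)x+(\sin a)x_1,\qquad v=(\cos b)y+(\sin b)y_1,$$
where $x_1,y_1$ are unit vectors of the same block, perpendicular to $x,y$,
respectively. A nonzero $A$ normed by $xy^*$ can be scaled so that
$x^*Ay=\|A\|=1$. Equality in the Cauchy-Schwarz inequality gives $Ay=x$ and
$A^*x=y$, and therefore
\begin{equation}\label{eq:cos}
u^*Av=\cos a\cos b+t\sin a\sin b,\qquad\text{where } t=x_1^*Ay_1,\quad|t|\le1 .
\end{equation}
Every $t$ with $|t|\le1$ occurs, as $A=xy^*+tx_1y_1^*$ shows. So (i) holds if and
only if $\cos a\cos b\le\sin a\sin b$, that is, $\cos(a+b)\le0$.
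\end{proof}

\begin{remark}\label{rem:triangle}
With $y=x$ and $A=I$, formula \eqref{eq:cos} gives $|u^*v|\ge\cos(a+b)$. This is
the triangle inequality for $d$.
\end{remark}

\begin{lemma}\label{lem:isometry}
Each $\alpha_k$ preserves all angles, and $m_k=n_k$.
\end{lemma}

\begin{proof}
We omit the index $k$. By \eqref{eq:zero} and \eqref{eq:norm}, condition (i) of
Lemma~\ref{lem:angle} holds for two points exactly when it holds for their
$\varphi$-images. Hence, for all lines $p,p',q,q'$,
\begin{equation}\label{eq:sum}
d(p,p')+d(q,q')\ge\tfrac\pi2\iff d(\alpha p,\alpha p')+d(\beta q,\beta q')\ge\tfrac\pi2 .
\end{equation}
Let $Q(p,p')$ be the set of pairs $(q,q')$ that satisfy the inequality on the
left. Since $d$ takes every value in $[0,\frac\pi2]$, we have $d(p,p')\le d(r,r')$
if and only if $Q(p,p')\subseteq Q(r,r')$. By \eqref{eq:sum}, the bijection
$\beta\times\beta$ maps $Q(p,p')$ onto $Q(\alpha p,\alpha p')$. Therefore
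$d(p,p')\le d(r,r')$ if and only if $d(\alpha p,\alpha p')\le d(\alpha r,\alpha r')$.
As $\alpha$ is onto, this means that
$$d(\alpha p,\alpha p')=g\bigl(d(p,p')\bigr)$$
for an increasing bijection $g$ of $[0,\frac\pi2]$.

Let $0\le s\le t\le\frac\pi2$. The three lines $[(\cos\theta)e_1+(\sin\theta)e_2]$,
$\theta=0,s,t$, have mutual angles $s$, $t-s$ and $t$. The triangle inequality for
their $\alpha$-images gives
$$g(t)-g(s)\le g(t-s).$$
The same argument for $\alpha^{-1}$, applied to the numbers $g(s)\le g(t)$, gives
$t-s\le g^{-1}\bigl(g(t)-g(s)\bigr)$, which is the reverse inequality. So $g$ is
additive. It fixes $\frac\pi2$, hence all rational multiples of $\frac\pi2$ in its
domain, and being increasing it is the identity.

Finally, $m_k=n_k$ because the dimension is the largest number of pairwise
perpendicular lines.
\end{proof}

In particular, $\A$ and $\B$ are $*$-isomorphic, and we identify them.

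\begin{proposition}\label{prop:blocks}
After a further normalization there are $\kappa_1,\dots,\kappa_\ell$, each the
identity or the conjugation, such that $\varphi[R]=[\kappa_k(R)]$ for $R\in\R_k$,
and
\begin{equation}\label{eq:blocks}
\Phi(A)=\bigoplus_kc_k(A)\,\kappa_k(A_k),\qquad A\in\A,
\end{equation}
with nonzero scalars $c_k(A)$ and with $c_k(I)>0$.
\end{proposition}

\begin{proof}
Fix $k$. By Lemma~\ref{lem:isometry} and Wigner's theorem,
$\alpha_k[x]=[U\kappa_k(x)]$ with $U$ unitary. Put $W=\Phi(I)_k/\|\Phi(I)\|$, so
that $\|W\|\le1$. Let $x,y\in\CC^{n_k}$ be unit vectors with $[y]=\beta_k[x]$. Since
$xx^*$ norms $I$, \eqref{eq:norm} gives $|(U\kappa_k(x))^*Wy|=1$. Thus $Wy$ is a
unit vector on the line $[U\kappa_k(x)]$. As $\beta_k$ is onto, $W$ is unitary,
and $\beta_k[x]=[W^*U\kappa_k(x)]$. Consequently
$$\varphi[R]=[U\kappa_k(R)U^*W],\qquad R\in\R_k .$$
Normalize by $Y\mapsto U^*YW^*U$ on the $k$-th block. Then
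$\varphi[R]=[\kappa_k(R)]$, and $\Phi(I)_k$ is a positive multiple of $I_{n_k}$.

Since $\langle\kappa_k(A_k),\kappa_k(R)\rangle=\kappa_k(\langle A,R\rangle)$,
condition \eqref{eq:zero} now says that $x^*\kappa_k(A_k)y$ and $x^*\Phi(A)_ky$
vanish for the same $x,y\in\CC^{n_k}$. By Lemma~\ref{lem:zeros}, used in both
directions, $\CC\,\Phi(A)_k=\CC\,\kappa_k(A_k)$. This gives \eqref{eq:blocks}; if
$A_k=0$ we take $c_k(A)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Take $\ell=1$ in \eqref{eq:blocks} and undo the normalizations.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to compare the blocks with one another. We need one consequence of
Lemma~\ref{lem:zeros}.

\begin{lemma}\label{lem:ratio}
If $A,B\in M_n(\CC)$ are linearly independent and $\lambda\in\TT$, then there are
unit vectors $x,y$ with $x^*Ay>0$ and $x^*By=\lambda\,x^*Ay$.
\end{lemma}

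\begin{proof}
Since $A\notin\CC(B-\lambda A)$, Lemma~\ref{lem:zeros} provides $x,y$ with
$x^*(B-\lambda A)y=0$ and $x^*Ay\ne0$. Multiply them by suitable scalars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Phi$ is as in Proposition~\ref{prop:blocks}. Write
$\sgn z=z/|z|$. For $j\ne k$ and $A\in\A$ with $A_j\neq0$ and $A_k\ne0$, put
$$\rho_{jk}(A)=\sgn\bigl(c_j(A)/c_k(A)\bigr).$$
Note that $\rho_{jk}(I)=1$.

\smallskip
\textbf{Step 1.} \emph{$\|A_k\|=\|A\|$ if and only if
$\|\Phi(A)_k\|=\|\Phi(A)\|$.}

The two equalities say that some member of $\R_k$ norms $A$, respectively
$\Phi(A)$. They are equivalent by \eqref{eq:norm}.

\smallskip
\textbf{Step 2.} \emph{Let $j\ne k$, $R\in\R_j$, $S\in\R_k$ and $\lambda\in\TT$. If
$\langle A,R\rangle$ and $\langle A,S\rangle$ are positive multiples of $\lambda$,
then}
\begin{equation}\label{eq:phase}
\rho_{jk}(R-S)=\rho_{jk}(A)\,\frac{\kappa_j(\lambda)}{\kappa_k(\lambda)} .
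\end{equation}

Put $T=R-S$ and $\omega=\rho_{jk}(T)$. By Step~1, $|c_j(T)|=|c_k(T)|$, so $\Phi(T)$
is a nonzero multiple of $\omega\kappa_j(R)-\kappa_k(S)$. By
Lemma~\ref{lem:basic}(iii) we have $T\perp A$, hence $\Phi(T)\perp\Phi(A)$. The
same lemma now gives
$$0<\frac{\langle\Phi(A),\omega\kappa_j(R)\rangle}{\langle\Phi(A),\kappa_k(S)\rangle}
=\overline\omega\,\frac{c_j(A)\,\kappa_j(\langle A,R\rangle)}
{c_k(A)\,\kappa_k(\langle A,S\rangle)},$$
and \eqref{eq:phase} follows.

\smallskip
\textbf{Step 3.} \emph{For $j\ne k$ we have $\kappa_j=\kappa_k$, and $\rho_{jk}$ is
identically $1$.}

Let $A_j$ and $A_k$ be nonzero. Since $n_j,n_k\ge2$, there is $B\in\A$ with
$B_j\notin\CC A_j\cup\CC I_{n_j}$ and $B_k\notin\CC A_k\cup\CC I_{n_k}$. Given
$\lambda\in\TT$, Lemma~\ref{lem:ratio} provides $R\in\R_j$ and $S\in\R_k$ such that
$\langle A,R\rangle$ and $\langle A,S\rangle$ are positive, while
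$\langle B,R\rangle$ and $\langle B,S\rangle$ are positive multiples of $\lambda$.
Using \eqref{eq:phase} for $A$ and for $B$, we get
$$\rho_{jk}(A)=\rho_{jk}(R-S)=\rho_{jk}(B)\,\frac{\kappa_j(\lambda)}{\kappa_k(\lambda)} .$$
The choice $\lambda=1$ gives $\rho_{jk}(A)=\rho_{jk}(B)$, and then $\lambda=i$ gives
$\kappa_j=\kappa_k$. The same $B$ works with $I$ in place of $A$, so
$\rho_{jk}(A)=\rho_{jk}(B)=\rho_{jk}(I)=1$.

\smallskip
\textbf{Step 4.} \emph{$\Phi$ has the required form.}

Let $\kappa$ be the common value of the $\kappa_k$. By Step~3, the number
$\kappa(\sgn c_k(A))$ is the same for all $k$ with $A_k\ne0$. Call it $\gamma(A)$,
and set $\gamma(0)=1$. With $P(A)=\bigoplus_k|c_k(A)|I_{n_k}$, formula
\eqref{eq:blocks} becomes
$$\Phi(A)=\kappa\bigl(\gamma(A)P(A)A\bigr).$$
The blocks of $P(A)A$ have the same norms as those of $\Phi(A)$, so Step~1 and
\eqref{eq:M0} give $M_0(P(A)A)=M_0(A)$. If $L$ is the composition of the
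normalizations we have made, the original map has the required form with
$\Psi=L^{-1}\circ\kappa$.
\end{proof}

\section{Concluding remarks}

The proof also describes $\Psi$. It is the identity or the conjugation of the
whole algebra, followed by two-sided unitary multiplications and transpositions
of individual blocks and by a permutation of the blocks. The next example shows
why the equality $\kappa_j=\kappa_k$ needs a proof.

\begin{example}
The real-linear isometry $X\oplus Y\mapsto X\oplus\overline Y$ of
$M_n(\CC)\oplus M_n(\CC)$ is not a BJ isomorphism. Indeed, $I\oplus I$ is
orthogonal to $iI\oplus(-iI)$, but the images of these two elements are
proportional. The arXiv version of \cite{KSt} treats the composition of $\Phi$
with a blockwise linear or conjugate-linear isometry as a BJ isomorphism. Step~3
justifies this, since it shows that all blocks are of the same type.
\end{example}

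\begin{remark}
Conversely, every bijection of the form given in Theorem~\ref{thm:main} is a BJ
isomorphism. Neither $\Psi$ nor $\gamma$ affects orthogonality. If $P,Q\in Z(\A)$
are positive-definite and $M_0(PA)=M_0(A)$, then $z\mapsto w=(PQ)^{1/2}z$ maps
$M_0(A)$ onto itself, and $(PAz)^*QBz=(Aw)^*Bw$. By Proposition~\ref{prop:BS},
$PA\perp QB$ if and only if $A\perp B$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} remains true when $\A$ has an abelian summand, provided
that $\A$ itself is not abelian. Say $n_1\ge2$. The blocks of size one are the
isolated vertices of the adjacency graph, so $\varphi$ matches those of $\A$ with
those of $\B$. Proposition~\ref{prop:blocks} holds on them trivially, with
$\kappa_k:=\kappa_1$. Steps 1, 2 and 4 are unchanged, and Step~3 applies to any two
larger blocks, so all $\kappa_k$ coincide.

Let $n_k=1$ and $A_1,A_k\ne0$. Choose $B$ with $B_1\notin\CC A_1\cup\CC I_{n_1}$ and
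$B_k\ne0$. Take $S\in\R_k$ with $\langle A,S\rangle>0$, and take $R\in\R_1$ from
Lemma~\ref{lem:ratio} with $\lambda=\sgn(B_k/A_k)$. Then \eqref{eq:phase} gives
$\rho_{1k}(A)=\rho_{1k}(B)$, and likewise $\rho_{1k}(I)=\rho_{1k}(B)$. So
$\rho_{1k}\equiv1$ for every $k\neq1$. Finally, let $j,k\ne1$ be distinct. By
\eqref{eq:phase} with $\lambda=1$, the value $\rho_{jk}(A)$ depends only on $A_j$
and $A_k$. We may therefore assume $A_1\neq0$, and then
$\rho_{jk}(A)=\rho_{1k}(A)/\rho_{1j}(A)=1$.
\end{remark}

\end{document}
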